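# Operators between $\mathcal L_p$-spaces: a short proof from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwerski and Tomaszewski, extending a theorem of Arias and Farmer, determined when the space of operators from a separable $\mathcal L_p$-space to a separable $\mathcal L_q$-space, $p\le q$, is isomorphic to $L(\ell_p,\ell_q)$. We derive their theorem, including its $\mathcal L_\infty$ part, from one elementary lemma. The Lindenstrauss–Rosenthal structure theorems used in the earlier proofs are not needed, and the repeated use of Pełczyński's decomposition method is replaced by a single shift. Every fact about $\mathcal L_p$-spaces needed for the theorem is proved here from the definition.

## 1. Introduction

Scalars $\mathbb K$ are real or complex. We write $L(X,Y)$ for the space of bounded operators and $\approx$ for isomorphism. We write $A\prec B$ if there are operators $j:A\to B$ and $r:B\to A$ with $rj=I_A$; equivalently, $B\approx A\oplus N$ for some $N$. This relation is transitive. It is preserved by $\ell_\infty(\cdot)$, and by $L(\cdot,\cdot)$ in each variable.

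An infinite-dimensional Banach space $X$ is an *$\mathcal L_p$-space* if, for some $\lambda$, each finite-dimensional subspace lies in one that is $\lambda$-isomorphic to some $\ell_p^k$. If $X$ is separable, this gives nonzero subspaces $E_1\subset E_2\subset\cdots$ with dense union, and linear bijections $u_n:E_n\to\ell_p^{k_n}$ such that

$$\|x\|\le\|u_nx\|_p\le\lambda\|x\|\qquad(x\in E_n).\tag{1}$$

We prove the main theorem of [KT] in full.

**Theorem.**

**I.** *Let $1\le p\le q<\infty$. Let $X$ be a separable $\mathcal L_p$-space and $Y$ a separable $\mathcal L_q$-space. The following are equivalent:*

- (a) $L(X,Y)\approx L(\ell_p,\ell_q)$;
- (b) $L(X,Y)\approx M_{p,q}:=\big(\bigoplus_n L(\ell_p^n,\ell_q^n)\big)_\infty$;
- (c) *$Y$ is complemented in $Y^{**}$.*

*These conditions hold if $q>1$, and if $Y$ is $\ell_1$ or a space $L_1(\nu)$.*

**II.** *If $Z$ is a separable $\mathcal L_\infty$-space, then $L(Z,\ell_\infty)\approx L(c_0,\ell_\infty)$.*

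**III.** *If $1\le q<p<\infty$, then $L(L_p[0,1],L_q[0,1])\not\approx L(\ell_p,\ell_q)$.*

### Earlier proofs

Arias and Farmer [AF, Theorem 2.1] proved (a) and (b) for $1<p\le q<\infty$. The Hilbert space case was already known to Haagerup (see [KT]). The full statement is due to Kiwerski and Tomaszewski [KT]. They used it to reprove the theorem of Astashkin, Leśnik and Maligranda [ALM] that the Cesàro spaces $ces_\infty$ and $Ces_\infty$ are isomorphic.

The proofs in [AF] and [KT] are the simplest I know of. They share four ingredients:

1. Uniformly bounded projections of $X$ and $Y$ onto subspaces as in (1). These come from [LR, Theorem III(c)], which builds on [LP] and, at the endpoints, on the principle of local reflexivity.
2. Complemented copies of $\ell_p$ in $X$ and of $\ell_q$ in $Y$, quoted from [LP, Proposition 7.3].
3. The isomorphism $L(\ell_p,\ell_q)\approx\ell_\infty(L(\ell_p,\ell_q))$, obtained by Pełczyński's decomposition method.
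4. A second application of the decomposition method.

For Part II, [KT] repeats the construction and uses the decomposition method a third time. It also quotes the theorem that the dual of an $\mathcal L_\infty$-space is an $\mathcal L_1$-space [LR, Theorem III(a)].

### What is new

The contribution is the proof. Lemma 1 says that *every* space lying between two explicit spaces, in the order $\prec$, is isomorphic to the lower one. This has three consequences.

- **Ingredient 1 disappears.** On $X$ we only restrict operators, so no projections are needed. The upper space may be larger than $L(X,Y)$, so we can enlarge $Y$ to $L_q(\mu)$ and never approximate $Y$ itself.
- **Ingredient 3 disappears, and ingredient 4 becomes one shift,** namely $N\oplus\ell_\infty(N)\approx\ell_\infty(N)$.
- **Part II needs no second construction and no duality theorem.** It is the case $Y=\mathbb K$ of the lemma. The Cesàro isomorphism is the case $X=\mathbb K$.

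What remains of $\mathcal L_p$-theory is Proposition 2, which consists of two classical facts from [LP]. A reader willing to quote them needs only Sections 2 and 3. Section 4 gives short direct proofs of both.

Several devices are borrowed. The shift is Pełczyński's [P]. Recovering an operator from its restrictions by a limit is Lindenstrauss's compactness argument, used for functionals by Johnson [J]. Ultrafilter limits and block-diagonal operators also appear in [AF] and [KT].

Besides basic functional analysis and probability, we use two textbook facts, both also used in [KT]:

- Every $L_q(\mu)$, $1\le q<\infty$, is complemented in its bidual. For $q=1$ see [LT, Theorem 1.c.4].
- For Part III only, Pitt's theorem: every operator $\ell_p\to\ell_q$ is compact when $1\le q<p<\infty$ [AK, Theorem 2.1.4].

## 2. The sandwich lemma

**Lemma 1.** *Let $X$ be a Banach space, and let $E_1\subset E_2\subset\cdots$ be closed subspaces with dense union. Let $Y$ be complemented in $Y^{**}$. Let $Q_n$ be contractive projections on $Y$, with ranges $F_n$, such that $Q_ny\to y$ for all $y\in Y$. Put*

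$$W=\Big(\bigoplus_n L(E_n,F_n)\Big)_\infty .$$

*If $W\prec V\prec\ell_\infty(L(X,Y))$, then $V\approx W$.*

**Proof.** Put $A=\ell_\infty(L(X,Y))$ and let $\pi:Y^{**}\to Y$ be a bounded projection. Split $\mathbb N$ into infinite sets $I_1,I_2,\dots$, and take a free ultrafilter $\mathcal U_k$ on each $I_k$. Define $\Phi:A\to W$ and $\Psi:W\to A$ by

$$(\Phi T)_n=Q_nT_k|_{E_n}\quad(n\in I_k),$$

$$(\Psi S)_k\,x=\pi\Big(w^*\text{-}\lim_{n,\,\mathcal U_k}S_nx\Big)\quad\Big(x\in\bigcup_mE_m\Big).$$

Here $S_nx$ is defined for all large $n$ and is bounded, so the limit exists in $Y^{**}$. The map $(\Psi S)_k$ is linear with norm at most $\|\pi\|\|S\|$, so it extends to $X$. Since $Q_nT_kx\to T_kx$, we have $\Psi\Phi=I_A$. Thus $A\prec W$.

Write $V\approx N\oplus W$. Then $N\prec A$, so $\ell_\infty(N)\prec\ell_\infty(A)$. The last space is just $A$, reindexed. Hence $\ell_\infty(N)\prec W$, say $W\approx\ell_\infty(N)\oplus W'$, and

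$$V\approx N\oplus\ell_\infty(N)\oplus W'\approx\ell_\infty(N)\oplus W'\approx W.\qquad\blacksquare$$

## 3. Proof of the theorem

The following result of Lindenstrauss and Pełczyński [LP, §7] is proved in Section 4.

**Proposition 2.** *Let $X$ be a separable $\mathcal L_p$-space, $1\le p<\infty$.*

(i) *There are a Borel probability measure $\mu$ on a compact metric space and operators $J:X\to L_p(\mu)$ and $P:L_p(\mu)\to X^{**}$ such that $PJx=x$ for all $x\in X$.*

(ii) $\ell_p\prec X$.

### Part I

For any sequences of positive integers $(k_n)$ and $(d_n)$,

$$\Big(\bigoplus_nL(\ell_p^{k_n},\ell_q^{d_n})\Big)_\infty\prec L(\ell_p,\ell_q).\tag{2}$$

To see this, write $\ell_p=(\bigoplus\ell_p^{k_n})_p$ and $\ell_q=(\bigoplus\ell_q^{d_n})_q$, and send $(S_n)$ to the block-diagonal operator. Since $p\le q$,

$$\Big(\sum_n\|S_nx_n\|^q\Big)^{1/q}\le\sup_n\|S_n\|\,\Big(\sum_n\|x_n\|^p\Big)^{1/p},$$

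so this map is a contraction. Taking diagonal blocks is a contractive left inverse.

**(a)⇔(b).** By (2), $M_{p,q}\prec L(\ell_p,\ell_q)\prec\ell_\infty(L(\ell_p,\ell_q))$. Lemma 1, with $E_n=\ell_p^n$ and $F_n=\ell_q^n$, gives $L(\ell_p,\ell_q)\approx M_{p,q}$.

**(c)⇒(a).** By (c) and Proposition 2(i), $Y\prec L_q(\mu)$. Take increasing finite algebras that generate the Borel sets, and let $Q_n$ be the conditional expectations on $L_q(\mu)$. Their ranges $F_n$ are isometric to spaces $\ell_q^{d_n}$, and $Q_nf\to f$ in norm for every $f$.

Take $E_n\subset X$ as in (1) and put $W=(\bigoplus L(E_n,F_n))_\infty$. By (1), (2) and Proposition 2(ii),

$$W\prec L(\ell_p,\ell_q)\prec L(X,Y)\prec\ell_\infty\big(L(X,L_q(\mu))\big).$$

By Lemma 1 for the pair $X$, $L_q(\mu)$, both middle spaces are isomorphic to $W$.

**(b)⇒(c).** An $\ell_\infty$-sum of finite-dimensional spaces is a dual space, so $M_{p,q}=D^*$ for some $D$. Hence $Y=L(\mathbb K,Y)\prec L(X,Y)\approx D^*$. Choose $j:Y\to D^*$ and $r:D^*\to Y$ with $rj=I_Y$. If $\kappa:D\to D^{**}$ is the canonical embedding, then $r\kappa^*j^{**}$ projects $Y^{**}$ onto $Y$.

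Finally, if $q>1$, Proposition 2(i) embeds $Y$ in $L_q(\mu)$, so $Y$ is reflexive and (c) holds. For $\ell_1$ and $L_1(\nu)$, (c) is the textbook fact recalled above. ∎

### Part II

Take $E_n\subset Z$ and $u_n:E_n\to\ell_\infty^{k_n}$ as in (1). Extend the coordinates of $u_n$ to $Z$ by Hahn–Banach and compose with $u_n^{-1}$. This gives projections of $Z$ onto $E_n$ of norm at most $\lambda$, so $(\bigoplus E_n^*)_\infty\prec\ell_\infty(Z^*)$. Lemma 1 with $Y=F_n=\mathbb K$ yields

$$L(Z,\ell_\infty)=\ell_\infty(Z^*)\approx\Big(\bigoplus_nE_n^*\Big)_\infty\approx\Big(\bigoplus_n\ell_1^{k_n}\Big)_\infty .$$

Since $k_n\to\infty$, the same argument applies to $c_0$ with its subspaces $\ell_\infty^{k_n}$. It gives the same space on the right. ∎

### Part III

Identify $[0,1]$, as a measure space, with the group $\{-1,1\}^{\mathbb N}$. Each translation $T_gf(\omega)=f(g\omega)$ is a contraction from $L_p$ to $L_q$. If $g_n\ne h_n$, testing on the $n$th coordinate function gives $\|T_g-T_h\|\ge2$. So $L(L_p,L_q)$ is not separable.

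By Pitt's theorem, every $T\in L(\ell_p,\ell_q)$ is the norm limit of its truncations to the first $n$ coordinates of $\ell_q$. These truncations lie in the separable spaces $(\ell_p^*)^n$. So $L(\ell_p,\ell_q)$ is separable. ∎

## 4. Proof of Proposition 2

### Proof of (i)

This is a concrete form of the usual ultraproduct argument. It needs no representation theorem for abstract $L_p$-lattices.

Choose $x_1,x_2,\dots$ so that $x_1,\dots,x_{k_n}$ is a basis of $E_n$ for every $n$, and $\sum_j\|x_j\|\le1/\lambda$. Put

$$w_n=\sum_{j\le k_n}|u_nx_j|\in\ell_p^{k_n}.$$

Then $\|w_n\|_p\le1$. All coordinates of $w_n$ are positive because $u_n$ is onto.

Let $K=\{z\in\mathbb K^{\mathbb N}:|z_j|\le1\text{ for all }j\}$, with the product topology. For $i\le k_n$, let $z^{n,i}\in K$ have $j$th coordinate $(u_nx_j)(i)/w_n(i)$ if $j\le k_n$, and $0$ otherwise. Define

$$v_n:C(K)\to\ell_p^{k_n},\qquad v_nf=\big(w_n(i)f(z^{n,i})\big)_{i\le k_n}.$$

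Let $J:\bigcup E_n\to C(K)$ be the linear map sending $x_j$ to the $j$th coordinate function. By construction, $v_nJx=u_nx$ for $x\in E_n$.

The positive measures $\sum_iw_n(i)^p\delta_{z^{n,i}}$ have mass at most $1$. Let $\mu$ be their weak\* limit along a free ultrafilter $\mathcal U$. Then

$$\|f\|_{L_p(\mu)}=\lim_{\mathcal U}\|v_nf\|_p\qquad(f\in C(K)).$$

By (1), it follows that $\|x\|\le\|Jx\|_{L_p(\mu)}\le\lambda\|x\|$. It also follows that

$$Pf=w^*\text{-}\lim_{\mathcal U}u_n^{-1}v_nf\in X^{**}$$

satisfies $\|Pf\|\le\|f\|_{L_p(\mu)}$. Moreover, $PJx=x$ on $\bigcup E_n$. By density, $J$ extends to $X$ and $P$ extends to $L_p(\mu)$. Finally, $\mu\ne0$, so we may rescale it to a probability measure. ∎

### Proof of (ii)

By (i), we may assume that $X$ is a closed subspace of $L_p(\mu)$, with (1) holding for a new $\lambda$. If $p=2$, then $X$ is a Hilbert space and we are done. Let $p\ne2$.

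Step 1 below uses the standard stable-variable argument from the theory of type (compare [R], [MP]). Step 2 is the disjointification of Kadec and Pełczyński [KP].

**Step 1. The infimum of $\int|f|^{1/2}d\mu$ over unit vectors $f\in X$ is zero.**

Suppose not. Then, for some $C$,

$$\|f\|_p^{1/2}\le C\int|f|^{1/2}d\mu\qquad(f\in X).\tag{3}$$

By (1), for every $n$ there are $f_1,\dots,f_n\in X$ with

$$\lambda^{-1}\|a\|_p\le\Big\|\sum_ia_if_i\Big\|_p\le\|a\|_p\qquad(a\in\mathbb K^n).$$

Below, $\lesssim$ hides constants independent of $n$.

If $p>2$, then (3) gives $\|f\|_p\le C^2\|f\|_2$ on $X$. With independent random signs $\varepsilon_i$,

$$n\lesssim\sum_i\|f_i\|_2^2=\mathbb E\Big\|\sum_i\varepsilon_if_i\Big\|_2^2\le n^{2/p}.$$

This fails for large $n$.

If $p<2$, let $\theta_i$ be independent $p$-stable variables, with characteristic function $e^{-|t|^p}$. Recall that $\mathbb E|\theta_1|^{1/2}<\infty$ and $\mathbb E|\theta_1|^p=\infty$. For real $a$, the sum $\sum a_i\theta_i$ has the law of $\|a\|_p\theta_1$. Hence $\mathbb E|\sum a_i\theta_i|^{1/2}\lesssim\|a\|_p^{1/2}$, and this extends to complex $a$ by taking real and imaginary parts. By (3), Fubini's theorem and Jensen's inequality,

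$$\mathbb E\Big(\sum_{i\le n}|\theta_i|^p\Big)^{\frac1{2p}}\lesssim\int\mathbb E\Big|\sum_i\theta_if_i\Big|^{\frac12}d\mu\lesssim\int\Big(\sum_i|f_i|^p\Big)^{\frac1{2p}}d\mu\le n^{\frac1{2p}}.$$

But $\frac1n\sum_{i\le n}|\theta_i|^p\to\infty$ almost surely, by the law of large numbers. This contradicts Fatou's lemma.

**Step 2. Disjointification.**

By Step 1 and Markov's inequality, $X$ contains unit vectors tending to $0$ in measure. So we can choose unit vectors $h_n\in X$ inductively, with $B_n=\{|h_n|>8^{-n}\}$ of such small measure that $\|h_j1_{B_n}\|_p\le8^{-n}$ for all $j<n$.

The sets $A_n=B_n\setminus\bigcup_{m>n}B_m$ are disjoint. The functions $g_n=h_n1_{A_n}$ satisfy

$$\sum_n\|h_n-g_n\|_p\le\sum_n\sum_{m\ge n}8^{-m}=\frac8{49}<\frac16 .$$

In particular, $5/6\le\|g_n\|_p\le1$. Let $p'$ be the conjugate exponent. Choose $\varphi_n$ supported on $A_n$ with $\int g_n\varphi_n\,d\mu=1$ and $\|\varphi_n\|_{p'}\le6/5$.

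Define $G:\ell_p\to L_p(\mu)$ and $R:L_p(\mu)\to\ell_p$ by

$$Ge_n=g_n,\qquad Rf=\Big(\int f\varphi_n\,d\mu\Big)_n.$$

By disjointness, $\|G\|\le1$, $\|R\|\le6/5$ and $RG=I$. The formula $He_n=h_n$ defines an operator $H:\ell_p\to X$ with $\|H-G\|\le1/6$. Therefore $\|RH-I\|\le1/5$, and $(RH)^{-1}R|_X$ is a left inverse of $H$. ∎

## 5. Two further uses of the lemma

**The Cesàro spaces.** The spaces $ces_\infty$ and $Ces_\infty$, called $k$ and $\mathcal K$ in [KT], have the norms

$$\sup_n\frac1n\sum_{i\le n}|x_i|\qquad\text{and}\qquad\sup_{t>0}\frac1t\int_0^t|f|.$$

The second space is taken on $[0,1]$ or on $[0,\infty)$.

**Corollary 3** ([ALM]). $ces_\infty\approx Ces_\infty$.

**Proof.** Each norm is equivalent to the supremum of the averages of the modulus over the dyadic blocks $[2^m,2^{m+1})$. One inequality is immediate, and the other follows by summing a geometric series. Hence

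$$ces_\infty\approx\Big(\bigoplus_{m\ge0}\ell_1^{2^m}\Big)_\infty,\qquad Ces_\infty\approx\ell_\infty(L_1[0,1]).$$

The dyadic conditional expectations $Q_m$ on $L_1[0,1]$ have ranges isometric to $\ell_1^{2^m}$. Applied coordinatewise, they show that the first sum is complemented in the second. Now apply Lemma 1 with $X=E_m=\mathbb K$ and $Y=L_1[0,1]$. ∎

This proof does not use Proposition 2.

**More general targets in Part II.** Let $Y$ be any Banach space complemented in its bidual. Run the proof of Part II with $F_n=Y$ and $Q_n=I_Y$. For every separable $\mathcal L_\infty$-space $Z$, it gives

$$L(Z,\ell_\infty(Y))\approx\Big(\bigoplus_nL(\ell_\infty^{k_n},Y)\Big)_\infty\approx L(c_0,\ell_\infty(Y)).$$

It is asked in [KT, §7.2] whether $L(Z,Y)\approx L(c_0,Y)$ for every $\mathcal L_\infty$-space $Y$ complemented in its bidual. The answer is therefore yes whenever $Y\approx\ell_\infty(Y)$, for example when $Y=\ell_\infty(\Gamma)$ with $\Gamma$ infinite. We do not settle that question in general.
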